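\documentclass[10pt]{article}

\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\op}{\mathbb{I}^{\mathrm{op}}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\sgn}{sgn}

\allowdisplaybreaks[4]
\numberwithin{equation}{section}

\begin{document}

\title{Strong solutions for multivariate diffusions\\ with semipermeable interfaces}
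\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove pathwise uniqueness and strong existence for the system of stochastic differential equations with local times that describes a multivariate diffusion with semipermeable interfaces and oblique penetration. All coefficients may depend on all coordinates, and the skewness may take any value in $[-1,1]$. Where the skewness does not vanish, Lipschitz coefficients and non-degenerate noise in the normal direction are sufficient. At the zeros of the skewness, which may form an arbitrary closed set, we assume ellipticity and $C^2$ interface characteristics. We also obtain a multivariate version of Nakao's theorem, for equations in which the normal row of the diffusion matrix jumps across a hyperplane.
\end{abstract}

\noindent
\textbf{Keywords:} pathwise uniqueness, strong solution, skew diffusion, local time, semipermeable membrane, discontinuous diffusion coefficient.

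\smallskip

\noindent
\textbf{2020 Mathematics Subject Classification:} 60H10, 60J55, 60J60

\section{Setting and the main results}

A particle moving through a layered material or a biological tissue meets thin barriers that let it pass more readily in one direction than in the other. The standard stochastic model of such a barrier is a drift driven by the local time on an interface. On the real line this leads to the skew Brownian motion, and it is classical that the equation determines the path as a function of the driving noise. For multivariate equations with variable coefficients, the existing theory determines only the law of the solution. In this paper we show that the path is determined as well.

We work with the model of Aryasova, Pavlyukevich and Pilipenko \cite{APP24}. The state space $\bR\times\bR^n$ contains finitely or countably many membranes $\{a_k\}\times\bR^n$, and the process $Z=(X,Y)$ solves the stochastic differential equation (SDE)
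\begin{equation}\label{e:XY}
\begin{aligned}
X_t&=x+\int_0^t\sigma^0(Z_s)\,\di W_s+\int_0^t b^0(Z_s)\,\di s+\sum_k\int_0^t\beta(a_k,Y_s)\,\di L^{a_k}_s(X),\\
Y^i_t&=y^i+\int_0^t\sigma^i(Z_s)\,\di W_s+\int_0^t b^i(Z_s)\,\di s+\sum_k\int_0^t\beta(a_k,Y_s)\theta^i(a_k,Y_s)\,\di L^{a_k}_s(X),
\end{aligned}
\end{equation}
$i=1,\dots,n$. Here $W$ is an $m$-dimensional Brownian motion, $\sigma^0,\dots,\sigma^n$ are the rows of a matrix $\sigma$, and $L^a(X)$ is the symmetric local time. The \emph{skewness} $\beta$ sets the probabilities $\frac12(1\pm\beta)$ of leaving a membrane to either side, and $(1,\theta)$ is the direction of penetration. We put $\Sigma=\sigma\sigma^T$.

\smallskip
\noindent\textbf{Assumptions A:}

\smallskip
\noindent\textbf{A}$_{\text{coeff}}$: The functions $\sigma$, $b$, $\beta$, $\theta$ are bounded and Lipschitz continuous, and $|\beta|\leq1$.

\smallskip
\noindent\textbf{A}$_a$: $\inf_{k\neq l}|a_k-a_l|>0$.

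\smallskip
\noindent\textbf{A}$_\Sigma$: $\inf_z\Sigma^{00}(z)>0$.

\smallskip
\noindent\textbf{A}$_0$: If $\beta(a_k,y)=0$, then $\Sigma(a_k,y)$ is positive definite, and $\beta(a_k,\cdot)$, $\theta(a_k,\cdot)$ are of class $C^2$ near $y$.

\smallskip

Our main result reads as follows.

\begin{thm}\label{t:main}
Under Assumptions \emph{\textbf{A}}, pathwise uniqueness holds for the system \eqref{e:XY}. For every initial point the system has a strong solution, and this solution is a strong Markov process.
\end{thm}

The zeros of $\beta$ are handled by a second theorem, which concerns the It\^o equation
\begin{equation}\label{e:Ito}
Z_t=z+\int_0^t\sigma(Z_s)\,\di W_s+\int_0^t b(Z_s)\,\di s
\end{equation}
with a discontinuous diffusion matrix.

\smallskip
\noindent\textbf{Assumptions B:}

\smallskip
\noindent\textbf{B}$_{\text{coeff}}$: The coefficients are bounded and Borel. The functions $\sigma^i$, $b^i$, $i=1,\dots,n$, are Lipschitz continuous, and $\sigma^0$, $b^0$ are Lipschitz continuous on each of the half-spaces $\{x>0\}$ and $\{x<0\}$.

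\smallskip
\noindent\textbf{B}$_\Sigma$: The matrix $\Sigma$ is uniformly positive definite.

\smallskip
\noindent\textbf{B}$_{\text{jump}}$: For every $y$, the segment joining $\sigma^0(0-,y)$ and $\sigma^0(0+,y)$ in $\bR^m$ does not contain $0$.

\begin{thm}\label{t:Nakao}
Under Assumptions \emph{\textbf{B}}, pathwise uniqueness holds for \eqref{e:Ito}, and this equation has a strong solution for every initial point.
\end{thm}

Tanaka's equation $\di X=(2\bI(X>0)-1)\,\di W$ shows that \textbf{B}$_{\text{jump}}$ cannot be omitted.

\begin{rem}\label{r:ext}
1. In \cite{APP24} the coefficients belong to $C^2_b$, the matrix $\Sigma$ is uniformly positive definite, and the skewness is $\e\beta$. A unique \emph{weak} solution is obtained there for small $\e$. By Theorem \ref{t:main} that system has a unique \emph{strong} solution whenever $\e\|\beta\|_\infty\leq 1$. This range cannot be enlarged, see Harrison and Shepp \cite{HS}.

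2. If $\beta$ has no zeros, then \textbf{A}$_0$ is void and $\Sigma$ may be degenerate. In this case time can be included among the coordinates of $Y$, so the coefficients may depend on time in a Lipschitz way.

3. Pathwise uniqueness is a local property, and so it extends to curved membranes. Let $F\in C^3(\bR^{n+1})$, and let $\mathbf v$ be a vector field with $\nabla F\cdot\mathbf v=1$ on $\{F=0\}$. In local coordinates with $x=F(z)$, the equation
\[
\di Z=\sigma(Z)\,\di W+b(Z)\,\di t+\beta(Z)\mathbf v(Z)\,\di L^0(F(Z))
\]
takes the form \eqref{e:XY}. Its solutions are therefore pathwise unique if Assumptions \textbf{A} hold with $\mathbf v$ in place of $\theta$, and with the condition $\nabla F\sigma\neq0$ on $\{F=0\}$ in place of \textbf{A}$_\Sigma$.
\end{rem}

\begin{exa}\label{x:AB}
The multivariate skew Brownian motion solves
\[
Z_t=z+W_t+\int_0^t b(Z_s)\,\di s+\int_0^t\gamma(Y_s)\,\di L^0_s(X),
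\]
where $\gamma=(\gamma^0,\dots,\gamma^n)$ is bounded and Lipschitz, and $|\gamma^0|\leq1$. Atar and Budhiraja \cite[Problems 1a, 1b]{AB} asked whether pathwise uniqueness holds for this equation and for its analogue with a curved membrane. Let $b$ be bounded and Lipschitz. Theorem \ref{t:main} and Remark \ref{r:ext} give an affirmative answer to both questions if $\gamma$ is nowhere tangent to the membrane. They also do so if $\gamma=\beta\cdot(1,\theta)$ with $\beta,\theta\in C^2_b$, for example if $\gamma$ is a normal field that changes sign.

Our theorems do not cover points at which $\gamma$ is tangent and non-zero, nor merely measurable drifts $b$. Both are allowed in \cite{AB}. We also do not decide whether \textbf{A}$_0$ can be dropped.
\end{exa}

In dimension one, strong well-posedness goes back to Nakao \cite{Nakao} for discontinuous diffusion coefficients, to Harrison and Shepp \cite{HS} for the skew Brownian motion, and to Le Gall \cite{LG83,LG84} for general equations with local times. Weinryb \cite{Weinryb} and Barlow et al.\ \cite{BBKM} let the skewness depend on time and on the local time, respectively. Lejay \cite{Lejay} surveys this theory.

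In higher dimensions, diffusions with membranes were introduced by Portenko \cite{Portenko}. Weak existence and uniqueness were proved by Takanobu \cite{Tak1,Tak2}. Other proofs, under various assumptions, are given in \cite{AB,APP24,APP25}. Strong solutions are known for reflecting diffusions, see Lions and Sznitman \cite{LS}, and in cases where the normal coordinate solves a closed scalar equation, see Zaitseva \cite{Zaitseva} and Fernholz et al.\ \cite{FIK}. The new feature of Theorem \ref{t:main} is that the normal and the tangential coordinates may act on each other.

The closest predecessors of Theorem \ref{t:Nakao} are the results of Prokaj \cite{Prokaj} and Fernholz et al.\ \cite{FIKP} on the perturbed Tanaka equation and on planar diffusions with piecewise constant coefficients. They too reduce to a scalar equation. Leobacher et al.\ \cite{LTS} and Gu\'erin and Krell \cite{GuK} obtain strong solutions of coupled systems in which the drift, but not the diffusion matrix, is discontinuous.

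We borrow three tools. The changes of variables in Section \ref{s:eu} are smoothed versions of those in \cite{APP24}. The approximation \eqref{e:phi} of the absolute value is due to Yamada and Watanabe \cite{YW}. The use of local times of convex combinations of two solutions in Lemma \ref{l:psi} comes from Le Gall's proof \cite{LG83} of Nakao's theorem.

\medskip
\noindent\textbf{Sketch of the proof.}
A change of variables replaces $Y$ by a process $V$ without local time terms. Consider two solutions with $|V-V'|\leq\rho$. The one-dimensional method bounds $\E|X-X'|$ only by a quantity of order $\sqrt\rho$, whereas a Gronwall argument for $V-V'$ would need $\E|X-X'|^2\lesssim\rho^2$. We use instead that large values of $X-X'$ arise near the membrane and are short-lived. A difference of size $\sqrt\rho$ that lasts for a time $\rho$ changes $V-V'$ by an amount of order $\rho$, so the problem is critical.

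If $\beta\neq0$, this balance is expressed by the distance $\big|X|X|-X'|X'|\big|\vee|V-V'|$. Up to small terms, the probability that it reaches $2^{-k}$ is at most $Ck\lambda_k$, where $\lambda_k$ is the expected time plus local time spent at this scale. Since $\sum\lambda_k<\infty$ and $\sum 1/k=\infty$, the solutions cannot separate (Section \ref{s:nonzero}).

Near the zeros of $\beta$ a difference $X-X'$ may live much longer. For each size $r$ of the difference we construct, from an elliptic equation, a weight $w$ that bounds the probability of a dangerously long life. A logarithmic gradient estimate for $w$ shows that the birth of a difference is only weakly correlated with its life span. Summation over the dyadic values of $r$ gives a bound of the same form $Ck\lambda_k$ (Section \ref{s:zero}).

\medskip
\noindent\textbf{Notation.}
Filtrations satisfy the usual conditions. The letters $c$ and $C$ denote positive constants that depend on the coefficients and on the point near which we work. We write $O(f)$ for a term bounded by $Cf$. Statements about integrands of $\di t$ and $\di W$ hold for almost all $t$, and $\int|\di K|$ is the total variation of $K$. We fix a smooth probability density $\omega$ supported in the unit ball of $\bR^n$, and put $\omega_h=h^{-n}\omega(\cdot/h)$. With $\sgn 0=0$, the symmetric local time is defined by Tanaka's formula
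\[
|X_t-a|=|X_0-a|+\int_0^t\sgn(X_s-a)\,\di X_s+L^a_t(X).
\]

By the occupation times formula \cite[Chapter VI]{RY}, solutions spend zero time on the membranes. Mollification then shows that It\^o's formula applies to functions which have a locally Lipschitz gradient and are $C^2$ off the membranes. For functions of one variable with an absolutely continuous derivative we use the It\^o--Tanaka formula.

\section{Existence and uniqueness. Proof of Theorems \ref{t:main} and \ref{t:Nakao}}\label{s:eu}

\subsection{Localization}

Two solutions $Z$, $Z'$, driven by the same $W$ and defined up to an a.s.\ positive stopping time, form a \emph{separating pair} if $Z_0=Z_0'$ lies on a membrane and $\inf\{t\colon Z_t\neq Z_t'\}=0$ a.s. The initial value may be random. For the equation \eqref{e:Ito}, the membrane is $\{x=0\}$. A point of a membrane is \emph{regular} if it has a neighbourhood in which no separating pair starts. This property depends only on the coefficients near the point.

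If all points of the membranes are regular, then pathwise uniqueness holds. Indeed, let $S=\inf\{t\colon Z_t\neq Z'_t\}$ for two solutions with the same initial value, and suppose that $\P(S<\infty)>0$. Off the membranes the coefficients are locally Lipschitz, so $Z_S$ lies on a membrane a.s.\ on $\{S<\infty\}$. Countably many of the above neighbourhoods cover the membranes, and one of them contains $Z_S$ with positive probability. Conditioning on this event and shifting time by $S$, we obtain a separating pair that starts in it. This is a contradiction.

The next two propositions are proved in Sections \ref{s:nonzero} and \ref{s:zero}.

\begin{prp}\label{p:nonzero}
Under Assumptions \emph{\textbf{A}}, every point $(a_k,y)$ with $\beta(a_k,y)\neq0$ is regular for \eqref{e:XY}.
\end{prp}

\begin{prp}\label{p:zero}
Under Assumptions \emph{\textbf{B}}, every point $(0,y)$ is regular for \eqref{e:Ito}.
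\end{prp}

\begin{proof}[Proof of Theorem \ref{t:Nakao}]
Pathwise uniqueness follows from Proposition \ref{p:zero}. An equation with bounded Borel coefficients and uniformly positive definite $\Sigma$ has a weak solution, see Krylov \cite[Theorem 2.6.1]{Krylov}. The Yamada--Watanabe theorem \cite{YW} gives a strong solution.
\end{proof}

\subsection{Properties of the coordinate transformation}

We consider one membrane, place it at $x=0$, and write $\beta(y)$, $\theta(y)$ and $L=L^0(X)$. For a function $f$ on $\bR^n$ let
\[
\cS f(x,y)=x\int f(y+x\xi)\omega(\xi)\,\di\xi.
\]

\begin{lem}\label{l:S}
Let $f$ be bounded and Lipschitz. Then $\nabla\cS f$ is bounded and Lipschitz, and $\nabla\cS f(0,y)=(f(y),0)$. For $x\neq0$ the function $\cS f$ is smooth and $|D^3\cS f|\leq C/|x|$. If $f$ is $C^2$ near $y_0$, then $\cS f$ is $C^3$ near $(0,y_0)$.
\end{lem}
\begin{proof}
Integration by parts in $\xi$ gives
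\[
\partial_x\cS f=\int f(y+x\xi)\big(\omega-\operatorname{div}(\xi\omega)\big)\,\di\xi,\qquad
\partial_{y^i}\cS f=-\int f(y+x\xi)\,\partial_i\omega\,\di\xi .
\]
This proves the first and the last assertion. The second derivatives are convolutions of the bounded function $\nabla f$ with smooth kernels of scale $|x|$, which gives the remaining one.
\end{proof}

Put $V=Y-\cS\theta(Z)$. The map $(x,y)\mapsto(x,y-\cS\theta(x,y))$ fixes the points of the membrane and is a $C^1$-diffeomorphism near each of them. In It\^o's formula for $V$ the local time terms cancel, so that
\begin{equation}\label{e:XV}
\di X=\sigma^0(Z)\,\di W+b^0(Z)\,\di t+\beta(V)\,\di L,\qquad \di V=\tilde\sigma(Z)\,\di W+\tilde b(Z)\,\di t .
\end{equation}
Here $\tilde\sigma$ is bounded and Lipschitz, and $\tilde b$ is bounded. For $0<|x|,|x'|\leq1$ we have
\begin{equation}\label{e:tb}
|\tilde b(z)-\tilde b(z')|\leq C\min\Big\{1,\frac{|z-z'|}{|x|+|x'|}\Big\}.
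\end{equation}
Indeed, if $|z-z'|\leq(|x|+|x'|)/4$, then the segment $[z,z']$ stays at distance at least $(|x|+|x'|)/4$ from the membrane, and the bound on $D^3\cS\theta$ applies.

Tanaka's formula gives
\begin{equation}\label{e:Xpm}
\di X^{\pm}=\pm\bI(\pm X>0)\big(\sigma^0(Z)\,\di W+b^0(Z)\,\di t\big)+\frac{1\pm\beta(V)}2\,\di L .
\end{equation}
Hence the local time cancels in the combination $\kappa X^+-X^-$, where
\[
\kappa=\frac{1-\beta}{1+\beta}.
\]

\subsection{Proof of Theorem \ref{t:main}}

1. \emph{Uniqueness.} By Proposition \ref{p:nonzero} it remains to show that a point $(0,y_0)$ with $\beta(y_0)=0$ is regular. By \textbf{A}$_0$ and Lemma \ref{l:S}, the passage to $(X,V)$ is a $C^3$-diffeomorphism near this point. So the coefficients in \eqref{e:XV} are Lipschitz functions of $(X,V)$ there, and the diffusion matrix is non-degenerate. Let
\[
U=X^+\int\kappa(V+X\xi)\omega(\xi)\,\di\xi-X^-,
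\]
that is, $U=\cS\kappa(X,V)$ for $X>0$ and $U=X$ otherwise. Near the point, the map $(X,V)\mapsto(U,V)$ is bi-Lipschitz, preserves the half-spaces, and is $C^3$ up to the boundary on each of them. By \eqref{e:Xpm} and the product formula, $U$ has no local time term.

Thus $(U,V)$ locally solves an equation of the form \eqref{e:Ito}. The one-sided limits of its normal row are $\sigma^0$ and $\kappa\sigma^0$, with $\kappa>0$. We extend its coefficients by composing them with the nearest point projection onto a small closed ball centred at $(0,y_0)$. The extension satisfies Assumptions \textbf{B}, and Proposition \ref{p:zero} shows that the point is regular.

\smallskip
\noindent
2. \emph{Existence for one membrane.} We follow the method of Gy\"ongy and Krylov \cite{GK} and allow a random initial value. For $N\geq1$ we define $Z^N$ successively on the intervals $[i/N,(i+1)/N]$. On each of them it solves \eqref{e:XY} with the coefficients $\sigma$, $b$, $(1-1/N)\beta$, $\theta$ frozen at the lattice point $\lfloor NZ^N_{i/N}\rfloor/N$.

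Each of these countably many equations has a strong solution. Indeed, $\kappa X^+-X^-$ solves a scalar equation with piecewise constant coefficients, to which Nakao's theorem \cite{Nakao} applies, and $Y$ is then explicit. With $\sigma_N$, $b_N$ denoting the frozen coefficients and $L^N=L^0(X^N)$, we have
\begin{equation}\label{e:TanakaN}
|X^N_t|=|X_0|+\int_0^t\sgn X^N_s\,(\sigma^0_N\,\di W_s+b^0_N\,\di s)+L^N_t .
\end{equation}
By Skorokhod's lemma, the oscillation of $L^N$ on an interval is at most that of the integral in \eqref{e:TanakaN}. Hence $(Z^N,L^N)$ is tight and $\sup_N\E L^N_t<\infty$. The proof of Lemma \ref{l:occ} below gives $\E\int_0^t\bI(|X^N_s|\leq h)\,\di s\leq C_th$ for $h\leq1$, uniformly in $N$. So the function $\sgn$ in \eqref{e:TanakaN} can be replaced by a continuous function with a uniformly small error.

Take two subsequences and a joint weak limit point $(Z,L,Z',L',W)$ along them. By the previous remark we can pass to the limit in the equation and in \eqref{e:TanakaN}. The process $L$ increases only on $\{X=0\}$, so the limit of \eqref{e:TanakaN} identifies it with $L^0(X)$. The same holds for $L'$. Thus $Z$ and $Z'$ solve \eqref{e:XY} with the same $W$ and the same initial value, and $(Z,L)=(Z',L')$ by step 1.

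A tight sequence whose joint limit points along pairs of subsequences all lie on the diagonal converges in probability \cite[Lemma 1.1]{GK}. So $(Z^N,L^N)$ converges in probability on the original space, and the limit is a strong solution.

\smallskip
\noindent
3. \emph{Several membranes.} We solve the equation with the nearest membrane only, until another membrane is hit, and then restart with that membrane. During each passage, $|X-a_k|$ is the Skorokhod reflection of an It\^o process with bounded coefficients. By \textbf{A}$_a$ there is $t_0>0$ such that each passage from one membrane to another lasts longer than $t_0$ with conditional probability at least $1/2$. Hence the restart times tend to infinity. The solution is a measurable non-anticipating function of the initial point and of $W$, and the strong Markov property follows from uniqueness in the usual way. \hfill$\Box$

\section{Dynamics of two solutions around one membrane}\label{s:two}

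From now on $Z$, $Z'$ is a separating pair for \eqref{e:XY} or \eqref{e:Ito} that starts in a small neighbourhood of a point $(0,y_0)$. Our aim is to reach a contradiction. We write
\[
\Delta=X-X',\qquad H=|X|+|X'|,\qquad \op=\bI(XX'<0),\qquad s=\sigma^0(Z),\qquad s'=\sigma^0(Z').
\]
Thus $\op$ indicates that the solutions are on opposite sides of the membrane.

Let $L$, $L'$ be the local times of $X$, $X'$ at $0$, and define the \emph{clock} $A_t=t+L_t+L'_t$. In Section \ref{s:zero} one more increasing process will be added to it. We fix an a.s.\ positive stopping time $T$ such that on $[0,T]$ both solutions stay in the neighbourhood, $H\leq1/2$ and $A\leq1$. We are free to decrease $T$ as long as it stays positive.

For stopping times $S_1\leq S_2\leq T$ we put
\[
\lambda=\E(A_{S_2}-A_{S_1})\leq1 .
\]
Integrals without limits are taken over $[S_1,S_2]$. Constants never depend on $S_1$, $S_2$.

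\begin{lem}\label{l:occ}
For all $h>0$ we have $\E\int\bI(|X|\leq h)\,\di t\leq Ch(h+\lambda)$.
\end{lem}
\begin{proof}
We have $\di|X|=\sgn X\,s\,\di W+O(1)\,\di t+\di L$ with $|s|\geq c$. Apply It\^o's formula to $f(|X|)$ with $f(u)=((2h-u)^+)^2$. For $u\geq0$ we have $f\leq4h^2$, $|f'|\leq4h$ and $f''=2\bI(u<2h)$.
\end{proof}

\begin{lem}\label{l:psi}
Let $\nu\geq0$ be continuous on $[0,1]$, and let
\[
\psi=\int_0^1|pX+(1-p)X'|\,\nu(p)\,\di p,\qquad
(\xi,\xi')=\int_0^1\sgn(pX+(1-p)X')\,(p,1-p)\,\nu(p)\,\di p .
\]
Then $\di\psi=\xi\,\di X+\xi'\,\di X'+\di P$, where $P$ is continuous and non-decreasing. With $p_*=|X'|/H$,
\begin{equation}\label{e:P}
\bI(\Delta\neq0)\,\di P=\frac{\nu(p_*)}{|\Delta|}\,|p_*s+(1-p_*)s'|^2\,\op\,\di t .
\end{equation}
\end{lem}
\begin{proof}
The first assertion follows from Tanaka's formula and the stochastic Fubini theorem, with $P=\int_0^1L^0(pX+(1-p)X')\nu(p)\,\di p$. As a function of $(X,X')$, $\psi$ has the locally Lipschitz gradient $(\xi,\xi')$ off the origin. It is linear in each of the two quadrants where $XX'>0$. In the other two, its Hessian is $2\nu(p_*)|\Delta|^{-1}(p_*,1-p_*)^{\otimes2}$. It\^o's formula gives \eqref{e:P}.
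\end{proof}

For $\delta\in(0,1]$ and $M\geq1$, let $\varphi=\varphi_{\delta,M}$ be the even function with
\begin{equation}\label{e:phi}
\varphi(0)=\varphi'(0)=0,\qquad \varphi''(u)=\frac1{M|u|}\,\bI(\delta\ex^{-M}<|u|<\delta).
\end{equation}
Then $|\varphi'|\leq1$, $|\varphi'(u)|=1$ for $|u|\geq\delta$, and $0\leq|u|-\varphi(u)\leq\delta/M$.

In dimension one it is enough to let $M\to\infty$. Here the difference of the tangential coordinates produces a noise of size $\delta$, which does not vanish when $\Delta=0$. The next lemma shows that its effect is only linear in $M$, although $\varphi''$ is exponentially large.

\begin{lem}\label{l:LG}
Let $\di R=\alpha\,\di W+\di K$ on $[S_1,S_2]$, where $\alpha$ is bounded and $K$ is continuous and of finite variation. Assume that on this interval, for some process $\mu\geq0$:
\begin{itemize}
\item[(a)] $XX'>0$ whenever $X\neq0$ and $|R|\leq4\delta|X|$;
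\item[(b)] $|\alpha|^2\leq C(\delta^2+\mu|R|)$ whenever $XX'>0$.
\end{itemize}
Then
\begin{equation}\label{e:LG}
\E\int\bI(XX'>0)\,\varphi''_{\delta,M}(R)|\alpha|^2\,\di t\leq C\Big(\delta+\delta M\lambda+\E\int\mu\,\di t+\E\int|\di K|\Big).
\end{equation}
\end{lem}
\begin{proof}
We have $\varphi''(u)\leq\frac{\ex}{M}\sum_vv^{-1}\bI(|u|<v)$, where $v$ runs over the numbers $\delta\ex^{-i}$ with integer $0\leq i\leq M$. So it suffices to bound
\[
\frac1v\,\E\int\bI(XX'>0,\ |R|<v)\,|\alpha|^2\,\di t
\]
by the right-hand side of \eqref{e:LG} for each such $v$. By (b) and Lemma \ref{l:occ}, the times with $|X|\leq v/\delta$ contribute at most $C\delta(1+\lambda)+C\E\int\mu\,\di t$.

The remaining times are covered by the sets $\{h\leq|X|\leq2h\}$ with $h=2^lv/\delta\leq1$, $l\geq0$. There are at most $CM$ such values of $h$. Fix one of them. Let $\chi\geq0$ be smooth, equal to $1$ on $[1,2]$ and supported in $(1/2,4)$. Let $f_0''=v^{-1}\bI(|u|<v)$ with $f_0(0)=f_0'(0)=0$. Multiplying $f_0$ by a smooth cut-off at the scale $\delta h\geq v$, we get a function $f$ supported in $[-2\delta h,2\delta h]$ with
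\[
|f|\leq2\delta h,\qquad|f'|\leq C,\qquad f''\geq\frac1v\bI(|u|<v)-\frac C{\delta h}.
\]

We apply It\^o's formula to $\chi(|X|/h)f(R)$. On the support of this function $|R|\leq4\delta|X|$. Hence (a) and (b) give $|\alpha|^2\leq C(\delta^2+\mu\delta h)$ and $|\alpha|\leq C(\delta+\mu h)$ there. The term with the drift of $\chi$, the covariation term, and the term $|\alpha|^2/(\delta h)$ are therefore all $O(\delta/h+\mu)$. By Lemma \ref{l:occ},
\[
\frac1v\,\E\int\bI(h\leq|X|\leq2h,\ |R|<v)|\alpha|^2\,\di t
\leq C\delta(h+\lambda)+C\,\E\int\bI\Big(\frac h2<|X|<4h\Big)\big(\mu\,\di t+|\di K|\big).
\]
The intervals $(h/2,4h)$ have bounded overlap, and summation over $h$ finishes the proof.
\end{proof}

\section{Non-vanishing skewness. Proof of Proposition \ref{p:nonzero}}\label{s:nonzero}

We use the form \eqref{e:XV} of the equation. After replacing $X$ by $-X$ if necessary, and changing $\beta$ away from $y_0$, we may assume that $\beta_0\leq\beta\leq1$ for some $\beta_0>0$. Then $\kappa$ is Lipschitz and $0\leq\kappa\leq1-\beta_0$. Let
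\[
\Gamma=X|X|-X'|X'|,\qquad N=|\Gamma|\vee|V-V'|,\qquad T_k=\inf\{t\colon N_t\geq2^{-k}\}\wedge T .
\]
Note that $\Delta^2\leq|\Delta|H\leq2|\Gamma|$. Since the pair is separating, $T_k\downarrow0$ a.s., and so $\P(T_k<T)\to1$.

Fix $i\geq1$ and put $\e=2^{-i}$. For large $k$ we take
\[
\rho=2^{-k},\qquad S_1=T_{k+i},\qquad S_2=T_k .
\]
The corresponding numbers $\lambda=\lambda(k)$ satisfy $\sum_k\lambda(k)\leq i$. Hence there is a subsequence of $k$ along which
\begin{equation}\label{e:good}
\lambda\log(1/\rho)\to0 .
\end{equation}
The symbol $o(\cdot)$ refers to this subsequence, with $\e$ fixed. Constants depend neither on $k$ nor on $\e$. We have $N_{S_1}\leq\e\rho$, and on $[S_1,S_2]$
\[
|\Delta|\leq\sqrt{2\rho},\qquad |\Delta|H\leq2\rho,\qquad|Z-Z'|\leq C(|\Delta|+\rho).
\]

We shall estimate the quantities
\[
I=\E\int\frac{|\Delta|}H\,\di t,\qquad I_0=\E\int\op\log\frac{16\rho}{\Delta^2}\,\di t .
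\]
Lemma \ref{l:occ} implies $\E\int_0^T\log^2(8/X^2)\,\di t<\infty$. As $|\Delta|\geq|X|$ on opposite sides, $I_0$ is finite. Also,
\begin{equation}\label{e:D2}
\E\int\op\,\di t\leq I_0,\qquad \E\int\Delta^2\,\di t\leq2\rho I,\qquad \E\int\log^2(8/X^2)\,\di t=o(1).
\end{equation}
Next, $\min\{1,\rho/H\}\leq C\rho\sum_hh^{-1}\bI(|X|\leq h)$, with the sum over dyadic $h\in[\rho,1]$. Lemma \ref{l:occ}, the bound $\E(S_2-S_1)\leq\lambda$ and \eqref{e:good} give
\begin{equation}\label{e:rhoH}
\E\int\min\Big\{1,\frac\rho H\Big\}\,\di t\leq C\rho\sum_h\Big(\lambda+\min\Big\{h,\frac\lambda h\Big\}\Big)\leq C\rho\big(\lambda\log(1/\rho)+\sqrt\lambda\big)=o(\rho).
\end{equation}

\subsection{The time spent on opposite sides}

\begin{lem}\label{l:I0}
We have $I_0\leq C\sqrt\e\,\rho+o(\rho)+C\sqrt{\lambda\rho I}$.
\end{lem}
\begin{proof}
1. Let $\tilde\kappa=\kappa*\omega_{\sqrt\rho}+\sqrt\rho$. For large $k$,
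\[
\sqrt\rho\leq\tilde\kappa\leq1-\frac{\beta_0}2,\qquad|\tilde\kappa-\kappa|\leq C\sqrt\rho,\qquad|\nabla\tilde\kappa|\leq C,\qquad|D^2\tilde\kappa|\leq\frac C{\sqrt\rho}.
\]
Put
\[
R=\tilde\kappa(V)\big(X^+-(X')^+\big)-\big(X^--(X')^-\big),\qquad\mu=|\Delta|/\sqrt\rho .
\]
Then $\sqrt\rho\,|\Delta|\leq|R|\leq|\Delta|$. We compute $\di R=\alpha\,\di W+\di K$ from \eqref{e:Xpm} and the product formula. The coefficients of $\di L$ and $\di L'$ are
\[
\frac{1+\beta(V)}2\big(\tilde\kappa(V)-\kappa(V)\big)\qquad\text{and}\qquad\frac{1+\beta(V')}2\big(\kappa(V')-\tilde\kappa(V)\big),
\]
and both are $O(\sqrt\rho)$. The drift of $\tilde\kappa(V)$ contributes $O(\mu)\,\di t$. The remaining drift and covariation terms are $O(\op+\sqrt\rho)\,\di t$. By \eqref{e:D2}, $\E\int\mu\,\di t\leq\sqrt{2\lambda I}$. Therefore
\begin{equation}\label{e:K}
\E\int\mu\,\di t+\E\int|\di K|\leq o(\sqrt\rho)+C\sqrt{\lambda I}+CI_0 .
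\end{equation}

If $XX'>0$, then $|\alpha|\leq C(\rho+|\Delta|)$, and $\Delta^2\leq\mu|R|$. So condition (b) of Lemma \ref{l:LG} holds with $\delta=\rho$. Condition (a) holds for large $k$, because $|R|\geq\sqrt\rho|X|$ if $XX'\leq0$. If $X>0>X'$, then $\alpha=\tilde\kappa(V)s-s'+O(|\Delta|)$, and symmetrically for $X<0<X'$. Since $|s-s'|\leq C\sqrt\rho$, we have
\begin{equation}\label{e:alphaop}
c\leq|\alpha|\leq C\qquad\text{if }XX'<0 .
\end{equation}

\noindent
2. We apply Lemma \ref{l:psi} with $\nu(p)=(\sqrt\rho+p\wedge(1-p))^{-1}$, for which $\|\nu\|_{L^1}\leq C\log(1/\rho)$. On opposite sides $|R|\geq|X|\wedge|X'|$, so that
\[
\frac{\nu(p_*)}{|\Delta|}=\frac1{\sqrt\rho\,|\Delta|+|X|\wedge|X'|}\geq\frac1{2|R|}.
\]
We have $\big|\psi-\|\nu\|_{L^1}|X|\big|\leq\|\nu\|_{L^1}|\Delta|$ and $\E(|X_{S_2}|-|X_{S_1}|)\leq C\lambda$. Hence, by \eqref{e:P} and \eqref{e:good},
\begin{equation}\label{e:opR}
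\E\int\frac{\op}{|R|}\,\di t\leq C\,\E(P_{S_2}-P_{S_1})\leq C\log(1/\rho)(\lambda+\sqrt\rho)=o(1).
\end{equation}

\noindent
3. Now we apply It\^o's formula to $\varphi_{\rho,M}(R)$ with $M=\rho^{-1/2}$. On opposite sides the second order term is $o(\sqrt\rho)$ by \eqref{e:opR}. On the same side it is estimated by Lemma \ref{l:LG}. Since $|R_{S_1}|\leq\sqrt{2\e\rho}$, we get from \eqref{e:K} that
\begin{equation}\label{e:ER}
\E|R_{S_2}|+\E\int|\di K|\leq\sqrt{2\e\rho}+o(\sqrt\rho)+C\sqrt{\lambda I}+CI_0 .
\end{equation}

Finally let $f(0)=f'(0)=0$ and $f''(u)=\log(16\rho/u^2)$. For $|u|\leq\sqrt{2\rho}$ we have $f''>0$ and $|f'|\leq C\sqrt\rho$. By \eqref{e:alphaop}, the inequality $|R|\leq|\Delta|$ and It\^o's formula,
\[
I_0\leq C\,\E\int f''(R)|\alpha|^2\,\di t\leq C\sqrt\rho\Big(\E|R_{S_2}|+\E\int|\di K|\Big).
\]
We insert \eqref{e:ER} and absorb the term $C\sqrt\rho\,I_0$ into the left-hand side.
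\end{proof}

\subsection{Estimates for $\Gamma$ and $V-V'$}

\begin{lem}\label{l:I}
If $T$ is chosen so that $H$ is small enough on $[0,T]$, then
\[
I+\E|\Gamma_{S_2}|\leq C\sqrt\e\,\rho+o(\rho).
\]
\end{lem}
\begin{proof}
1. The derivative of $x|x|$ vanishes at $0$, so $\Gamma$ has no local time term. We have $\di\Gamma=\gamma\,\di W+e\,\di t$ with
\begin{equation}\label{e:gamma}
\gamma=2(|X|-|X'|)s+O\big(H(|\Delta|+\rho)\big),\qquad e=O(\op+|\Delta|+\rho).
\end{equation}
In particular $|\gamma|\leq C(|\Delta|+\rho|X|)$. For $\eta\in[0,1/2]$ let
\[
q_\eta=X^2+\eta,\qquad\Phi_\eta=(\Gamma^2+\rho^2q_\eta^2)^{1/2},\qquad\Phi=\Phi_0 .
\]
Then $\max\{\Delta^2/2,\rho X^2\}\leq\Phi_\eta\leq2\rho$. For $\eta>0$, the drift of $\Phi_\eta$ is at most
\[
|e|+C\rho+\frac{\rho^2|q_\eta\gamma-2\Gamma Xs|^2}{2\Phi_\eta^3}
\leq|e|+C\rho+C\,\frac{\rho^2q_\eta^2\Delta^2}{\Phi_\eta^3}.
\]
Here we used that $\rho^2X^2(\rho^2q_\eta^2+\Gamma^2)/\Phi_\eta^3=\rho^2X^2/\Phi_\eta\leq\rho$. The last fraction in the display is at most $\Delta^2/\Phi_\eta\leq2$. If $X\neq0$, its limit as $\eta\to0$ is at most $4\rho$, because $|X\Delta|\leq2|\Gamma|$.

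\smallskip
\noindent
2. Let $F(u)=u\log(8\rho/u)$. On $(0,2\rho]$ we have $u\leq F(u)\leq C\sqrt{\rho u}$ and $F''(u)=-1/u$. Moreover,
\[
0\leq F'(\Phi_\eta)\leq\min\Big\{\log\frac{16\rho}{\Delta^2},\ \log\frac8{X^2}\Big\}.
\]
We apply It\^o's formula to $F(\Phi_\eta)$ and let $\eta\to0$. Dominated convergence applies to the bound for the drift, and Fatou's lemma to the second order term. With $\pi=(\Gamma\gamma+2\rho^2X^3s)/\Phi$, we obtain
\[
\E\Phi_{S_2}+\frac12\E\int\frac{|\pi|^2}\Phi\,\di t\leq\E F(\Phi_{S_1})+CI_0+C\,\E\int(|\Delta|+\rho)\log\frac8{X^2}\,\di t .
\]
Since $X_0=0$ and $S_1\to0$, we have $\E F(\Phi_{S_1})\leq C\rho(\sqrt\e+\E|X_{S_1}|)=C\sqrt\e\rho+o(\rho)$. By \eqref{e:D2}, the Cauchy--Schwarz inequality and Lemma \ref{l:I0},
\begin{equation}\label{e:Phi}
\E|\Gamma_{S_2}|+\E\int\frac{|\pi|^2}\Phi\,\di t+I_0\leq C\sqrt\e\rho+o(\rho)+o(1)\sqrt{\rho I}.
\end{equation}

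\noindent
3. Suppose that $XX'>0$ and $|\Delta|\geq\rho$. Then $|\Gamma|=|\Delta|H\geq\rho X^2$, so $\Phi\leq2|\Gamma|$. By \eqref{e:gamma}, for small $H$,
\[
|\pi|\geq\tfrac12|\gamma|-C\rho|X|\geq(|s|-CH)|\Delta|\geq c|\Delta|.
\]
Hence $|\Delta|/H\leq C|\pi|^2/\Phi$ at such times. At all other times $|\Delta|/H\leq\op+\min\{1,\rho/H\}$. In view of \eqref{e:rhoH}, $I$ is also bounded by the right-hand side of \eqref{e:Phi}. It remains to absorb the term $o(1)\sqrt{\rho I}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:nonzero}]
By \eqref{e:XV}, \eqref{e:tb}, \eqref{e:D2}, \eqref{e:rhoH} and Lemma \ref{l:I},
\[
\E|V_{S_2}-V'_{S_2}|\leq\e\rho+C(\rho I+\rho^2\lambda)^{1/2}+CI+o(\rho)\leq C\e^{1/4}\rho+o(\rho).
\]
On the event $\{T_k<T\}$ we have $N_{S_2}=\rho$. Therefore
\[
\P(T_k<T)\leq\rho^{-1}\E N_{S_2}\leq C\e^{1/4}+o(1).
\]
The left-hand side tends to $1$, which is a contradiction for small $\e$.
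\end{proof}

\section{Discontinuous diffusion matrix. Proof of Proposition \ref{p:zero}}\label{s:zero}

Now $Z$, $Z'$ is a separating pair for \eqref{e:Ito}, and $\cL=\frac12\Sigma^{ij}\partial_{ij}+b^i\partial_i$. The jump
\[
j(y)=\sigma^0(0+,y)-\sigma^0(0-,y)
\]
is bounded and Lipschitz. It may vanish on an arbitrary closed set, so no lower bound like \eqref{e:alphaop} is available. We put $D=|Y-Y'|$.

\subsection{The equation for the difference}

By \textbf{B}$_{\text{jump}}$ we can take the neighbourhood so small that $|ps+(1-p)s'|\geq c$ for all $p\in[0,1]$. Let $\psi$ and $P$ be as in Lemma \ref{l:psi} with $\nu\equiv2$, and let
\[
\Lambda_t=\int_0^t\frac{\op}{|\Delta|}\,\di t' .
\]
Then $H/2\leq\psi\leq H$, and
\begin{equation}\label{e:psi}
\di\psi=\fn\,\di W+O(1)\,\di t+\di P,\qquad c\,\di\Lambda\leq\bI(\Delta\neq0)\,\di P\leq C\,\di\Lambda .
\end{equation}
Here $|\fn|\leq C$, and $|\fn|=|s+s'|\geq c$ if $XX'>0$. In particular $\Lambda$ is finite. We add it to the clock $A$, and decrease $T$ so that $A_T\leq1$ again.

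By \textbf{B}$_{\text{coeff}}$, $s-s'=\sgn(\Delta)j(Y)\op+O(|\Delta|+D)$. Splitting the error term proportionally, we write $\di\Delta=(\alpha_0+\Delta q)\,\di W+e_0\,\di t$ with
\[
q=O(1),\qquad\alpha_0=\sgn(\Delta)j(Y)\op+O(D),\qquad e_0=O(\op+|\Delta|+D).
\]
In the same way, $e_0-q\cdot(\alpha_0+\Delta q)=e_1+e_2$ with $e_1=O(\op+|\Delta|)$ and $e_2=O(D)$. With the convention $0/0=0$ we have $|e_1/\Delta|\,\di t\leq C(\di t+\di\Lambda)$. So we can define
\[
\di\cE=-\cE\Big(q\,\di W+\frac{e_1}\Delta\,\di t\Big),\quad\cE_0=1,\qquad R=\cE\Delta .
\]
We decrease $T$ so that $1/2\leq\cE\leq2$ on $[0,T]$. The product formula gives
\begin{equation}\label{e:R}
\di R=\alpha\,\di W+e\,\di t,\qquad\alpha=\cE\sgn(\Delta)j(Y)\op+O(D),\qquad e=O(D),
\end{equation}
and we have
\begin{equation}\label{e:opL}
\tfrac12|R|\,\di\Lambda\leq\op\,\di t\leq2|R|\,\di\Lambda .
\end{equation}

Let $T_k=\inf\{t\colon D_t\geq2^{-k}\}\wedge T$ and $T_\infty=\lim_kT_k$. On $[0,T_\infty]$ we have $D=0$. Then \eqref{e:R} and \eqref{e:opL} give $\E\varphi_{1,M}(R_{t\wedge T_\infty})\leq C/M$ for all $M$, so $Z=Z'$ on this interval. Since the pair is separating,
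\begin{equation}\label{e:Tk}
T_k\downarrow0\ \text{ a.s.},\qquad\P(T_k<T)\to1 .
\end{equation}

We shall use a constant $\e\in(0,1]$ that depends only on the coefficients and on the neighbourhood. It is fixed in Lemma \ref{l:super}, and up to that point no constant depends on it. We decrease $T$ so that $|R|<\e^2/2$ on $[0,T]$. For large $k$ we put
\begin{equation}\label{e:scales}
\rho=2^{-k},\qquad16\rho\leq r\leq\e^2,\qquad\ell=\rho/r ,
\end{equation}
where $r$ is a dyadic number, and we work on $[0,T_k]$. The meaning of $\ell$ is that a difference $R$ of size $r$ needs the time $\ell^2$ to change $Y-Y'$ by $\rho$.

We replace $|j|^2$ by the smooth function $J=|j*\omega_{\sqrt r}|^2+r$. It satisfies
\begin{equation}\label{e:J}
c(|j|^2+r)\leq J\leq C(|j|^2+r),\qquad|\nabla J|\leq C\sqrt J\leq\frac{CJ}{\sqrt r},\qquad|D^2J|\leq\frac{CJ}r .
\end{equation}
Since $D^2\leq r$ on $[0,T_k]$, \eqref{e:R} yields
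\begin{equation}\label{e:alpha}
|\alpha|\leq C\sqrt J\,\op+CD,\qquad(cJ-Cr)\op\leq|\alpha|^2\op\leq CJ\op .
\end{equation}
Here and below, functions of the state are evaluated at $Z_t$ in stochastic formulas.

\subsection{The weight function}

We need the following facts about operators $\cL$ with bounded Borel coefficients whose leading part is uniformly elliptic and Lipschitz in $y$, uniformly in $x$. Fix $p>n+2$ and let $B_h$ be a ball of radius $h$. The constants depend only on $n$, $p$ and the bounds just listed. They remain valid after rescaling a ball of bounded radius to $B_1$.
\begin{itemize}
\item[(i)] $\|f\|_{W^{2,p}(B_{1/2})}\leq C(\|\cL f\|_{L^p(B_1)}+\|f\|_{L^p(B_1)})$ for $f\in W^{2,p}(B_1)$. This follows by the usual cut-off argument from the global estimate of Kim and Krylov \cite{KK}.
\item[(ii)] If $f\in W^{2,p}(B_1)$, $f\geq0$ and $|\cL f|\leq C'f$, then $\sup_{B_{1/2}}f\leq C\inf_{B_{1/2}}f$, where $C$ also depends on $C'$. This is the Krylov--Safonov Harnack inequality \cite[Corollary 9.25]{GT}.
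\item[(iii)] The maximum principle holds for $W^{2,p}$ functions in a ball \cite[Theorem 9.1]{GT}.
\item[(iv)] Solutions of \eqref{e:Ito} spend zero time in Lebesgue null sets, and It\^o's formula holds for functions in $W^{2,p}_{\mathrm{loc}}$, see \cite[Sections 2.2 and 2.10]{Krylov}.
\end{itemize}

Define the potential
\[
Q(x,y)=\frac{\e^2J(y)}{r^2}\,\bI(|x|\leq r).
\]

\begin{lem}\label{l:w}
There is a function $w\in W^{2,p}_{\mathrm{loc}}(\bR^{n+1})$ with $0<w\leq1$ such that
\begin{align}
\cL w&\leq Qw-\ell^{-2}(1-w),\label{e:w1}\\
\sqrt J\,|\nabla w|&\leq Cw\Big(\frac{\e J}r+1\Big),\label{e:w2}
\end{align}
and, for all stopping times $S_1\leq S_2\leq T$,
\begin{equation}\label{e:w3}
\E\int\big(Qw+|\cL w|+|\nabla w|^2\big)\,\di t\leq C\Big(1+\frac\lambda\ell\Big),\qquad
\E\int|\nabla w|\,\di t\leq C\Big(1+\frac\lambda{\sqrt\ell}\Big).
\end{equation}
\end{lem}
\begin{proof}
The second bound in \eqref{e:w3} follows from the first one by the Cauchy--Schwarz inequality. If $r>\ell$, then $w\equiv1$ has all the required properties, by Lemma \ref{l:occ}. So let $r\leq\ell$.

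\smallskip
\noindent
1. We construct a solution of
\begin{equation}\label{e:weq}
\cL w=Qw-\ell^{-2}(1-w).
\end{equation}
If $Q$ and the coefficients of $\cL$ are mollified at a scale smaller than $r$, the Feynman--Kac formula gives a classical solution with $0\leq w\leq1$. For $|x|>2r$ it satisfies $\cL(1-w)=\ell^{-2}(1-w)$. For small $c$, the function $\ex^{-c(|x|-2r)/\ell}$ is a supersolution of this equation. Hence
\begin{equation}\label{e:decay}
1-w\leq C\ex^{-c|x|/\ell}.
\end{equation}
By (i), these solutions are bounded in $W^{2,p}_{\mathrm{loc}}$. A weak limit point satisfies \eqref{e:weq} and \eqref{e:decay}.

\smallskip
\noindent
2. By \eqref{e:decay} and Lemma \ref{l:occ}, $\ell^{-2}\E\int(1-w)\,\di t\leq C(1+\lambda/\ell)$. It\^o's formula for $w$ gives the same bound for $Qw$, and hence for $|\cL w|$. It\^o's formula for $w^2$ and \textbf{B}$_\Sigma$ give it for $|\nabla w|^2$. This proves \eqref{e:w3}.

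\smallskip
\noindent
3. Fix $z=(x,y)$ and let
\[
h=\min\Big\{\sqrt{J(y)},\ \frac r{\e\sqrt{J(y)}}\Big\}\leq C.
\]
By \eqref{e:J}, $\sqrt J$ is Lipschitz. Hence $J\leq CJ(y)$ and $Q\leq Ch^{-2}$ on $B_h(z)$.

For $z_1\in B_{h/2}(z)$ consider $f=g^2$ on $B_{h/2}(z_1)$, where $g=1-4|\cdot-z_1|^2/h^2$. By ellipticity, $h^2\cL f\geq c(1-g)-Cg\geq-C'g^2$. Thus $(\cL-Q)f\geq-C_0h^{-2}f$ for some constant $C_0$. It follows that $f/(1+C_0\ell^2h^{-2})$ is a subsolution of \eqref{e:weq} that vanishes on the boundary of the ball. By (iii), $w(z_1)\geq1/(1+C_0\ell^2h^{-2})$. This means that $w(z_1)>0$ and
\[
\ell^{-2}(1-w(z_1))\leq C_0h^{-2}w(z_1).
\]

Consequently $|\cL w|\leq Ch^{-2}w$ on $B_{h/2}(z)$. By (ii), $w\leq Cw(z)$ on $B_{h/4}(z)$. Now (i) and the Sobolev embedding give $|\nabla w(z)|\leq Cw(z)/h$, which implies \eqref{e:w2}.
\end{proof}

The potential $Q$ acts in a layer of width $r$, whereas $R$ fluctuates mainly when $\Lambda$ grows. The next lemma relates the two.

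\begin{lem}\label{l:corr}
Let $\e$ be small enough and $S_1\leq S_2\leq T_k$. Then
\begin{equation}\label{e:wJ}
\E\int wJ\,\bI(|R|\leq2\rho)\,\di\Lambda\leq\frac{Cr}{\e^2}\Big(1+\frac\lambda\ell\Big).
\end{equation}
Moreover, there is a semimartingale $\widehat w$ with $w/2\leq\widehat w\leq w$ and decomposition $\di\widehat w=\pi\,\di W+\di B$ such that
\begin{gather}
\di B\leq C\e\frac{wJ}r\,\di\Lambda-\frac{1-w}{2\ell^2}\,\di t\qquad\text{on }\{0<|R|\leq r\},\label{e:B}\\
\sqrt J\,|\pi|\leq Cw\Big(\frac{\e J}r+1\Big),\qquad\E\int|\pi|\,\di t\leq C\Big(1+\frac\lambda{\sqrt\ell}\Big).\label{e:pi}
\end{gather}
\end{lem}
\begin{proof}
1. For $a\in\{1/2,5\}$ let $g(u)=((a-u)^+)^3$ and $\Theta=Jg(\psi/r)$. For $u\geq0$ we have $g'\leq0$ and $g+|g'|\leq Cg''$. Since $r\leq\e^2$ and $r\leq J\leq C$, the bounds \eqref{e:J} and \eqref{e:w2} give
\[
|\nabla w|\leq\frac{C\e w}r,\qquad|\nabla J|\leq\frac{C\e J}r,\qquad|D^2J|\leq\frac{C\e J}{r^2}.
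\]
Hence, by \eqref{e:psi}, the finite variation part of $\di(w\Theta)$ equals
\begin{equation}\label{e:Theta}
\Theta\,\cL w\,\di t+\frac{wJg'}r\,\di P+\frac{wJg''}{2r^2}\big(|\fn|^2+O(\e)\big)\,\di t ,
\end{equation}
where $g'$ and $g''$ are evaluated at $\psi/r$.

\smallskip
\noindent
2. Take $a=1/2$. If $g''\neq0$, then $|X|\leq2\psi\leq r$. So the last term in \eqref{e:Theta} is $O(\e^{-2}Qw)\,\di t$. If $XX'<0$ and $|R|\leq2\rho$, then $\psi\leq|\Delta|\leq4\rho\leq r/4$, and so $g'\leq-c$. Since $w\Theta$ is bounded, taking expectations and using \eqref{e:psi} and \eqref{e:w3} gives \eqref{e:wJ}.

\smallskip
\noindent
3. Take $a=5$ and put $\widehat w=w(1-\e\Theta)$. For small $\e$ we have $\e\Theta\leq1/2$. Let $0<|R|\leq r$. If $Q\neq0$, then $\psi\leq2|X|+|\Delta|\leq4r$ and $g''\geq1$. So $Qw\leq\e^2wJg''/r^2$. By \eqref{e:w1}, \eqref{e:psi} and \eqref{e:Theta},
\[
\di B\leq-\frac{1-w}{2\ell^2}\,\di t+C\e\frac{wJ}r\,\di\Lambda+\e\frac{wJg''}{2r^2}\big(C\e-|\fn|^2\big)\,\di t .
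\]
If $XX'>0$, the last term is non-positive for small $\e$. If $XX'<0$, then $\di t\leq2r\,\di\Lambda$ by \eqref{e:opL}, and this term is at most $C\e wJr^{-1}\,\di\Lambda$. This proves \eqref{e:B}.

Finally, $|\pi|\leq C|\nabla w|+C\e wJr^{-1}\bI(|X|\leq10r)$. So \eqref{e:pi} follows from \eqref{e:w2}, \eqref{e:w3} and Lemma \ref{l:occ}.
\end{proof}

We combine $\widehat w$ with the concave functions
\[
\phi_1(u)=u(1-u),\quad 0<u\leq\tfrac12,\qquad\qquad\phi_2(u)=1+\sqrt u,\quad 0<u\leq1 .
\]
Both satisfy $u\phi''\leq-\phi/8$, $0\leq u\phi'\leq2\phi$ and $\phi'\leq u^{-1/2}$.

\begin{lem}\label{l:super}
One can fix $\e>0$ and $C_1>0$ with the following property. Let $u=|R|/r$, let $\phi$ be $\phi_1$ or $\phi_2$, and put $\Pi=\ex^{-C_1\Lambda}\widehat w\,\phi(u)$. While $u$ lies in the domain of $\phi$ and $t\leq T_k$, the finite variation part of $\di\Pi$ is at most
\[
-c\,\frac{1-w}{\ell^2}\,\phi(u)\,\di t+\frac{CD}{\sqrt{r|R|}}\,(1+|\pi|)\,\di t .
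\]
\end{lem}
\begin{proof}
The finite variation part of $\di(\widehat w\phi(u))$ equals
\[
\phi\,\di B+\frac{\widehat w\phi''|\alpha|^2}{2r^2}\,\di t+\frac{\phi'\sgn R}r\,(\widehat w e+\pi\cdot\alpha)\,\di t .
\]
By concavity, \eqref{e:opL} and \eqref{e:alpha}, the second term is at most
\[
\frac{\widehat w\,u\phi''}{4r}|\alpha|^2\,\di\Lambda\leq w\phi\Big(C-\frac{cJ}r\Big)\,\di\Lambda .
\]
By \eqref{e:R}, \eqref{e:opL}, \eqref{e:alpha} and \eqref{e:pi}, the third term is at most
\[
Cu\phi'\sqrt J\,|\pi|\,\di\Lambda+\frac{CD\phi'}r(1+|\pi|)\,\di t
\leq Cw\phi\Big(\frac{\e J}r+1\Big)\,\di\Lambda+\frac{CD}{\sqrt{r|R|}}(1+|\pi|)\,\di t .
\]
Together with \eqref{e:B}, this bounds the coefficient of $\di\Lambda$ by $w\phi\big((C\e-c)J/r+C\big)$. We fix $\e$ so small that Lemma \ref{l:corr} applies and $C\e\leq c$. For large $C_1$, the remaining term $Cw\phi\,\di\Lambda$ is cancelled by the factor $\ex^{-C_1\Lambda}$. This factor lies in $[\ex^{-C_1},1]$.
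\end{proof}

From now on constants may depend on $\e$ and $C_1$.

\subsection{Number and duration of the excursions of $R$}

We divide $[0,T_k)$ into \emph{phases}, indexed by $i=k,\dots,2k$. Phase $i<2k$ is the interval $[T_{i+1},T_i)$, and phase $2k$ is $[0,T_{2k})$. In phase $i$ we put $\delta_t=2^{-i}$. The process $\delta_t$ is non-decreasing and right-continuous, and $D_t\leq\delta_t\leq\rho$.

Let $\lambda_{k,i}$ be the expected increment of the clock over phase $i$, and let
\[
\bar\lambda_k=\sum_{i=k}^{2k}2^{-(i-k)/2}\lambda_{k,i}\leq2^{-k/2}+\sum_{i\geq k}2^{-(i-k)/2}\,\E(A_{T_i}-A_{T_{i+1}}).
\]
Since $A_T\leq1$, we have $\sum_k\bar\lambda_k<\infty$. Therefore
\begin{equation}\label{e:liminf}
\liminf_{k\to\infty}k\bar\lambda_k=0 .
\end{equation}

Put $\tau'_0=0$ and, for $l\geq1$,
\[
\tau_l=\inf\{t\geq\tau'_{l-1}\colon|R_t|\geq2\delta_t\}\wedge T_k,\qquad
\tau'_l=\inf\{t\geq\tau_l\colon|R_t|\leq\delta_t\}\wedge T_k .
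\]
We call the intervals $[\tau_l,\tau_l')$ \emph{excursions}. Since $R$ is continuous and $\delta_t$ has finitely many jumps, only finitely many of them are non-empty. If $\tau_l<T_k$, then $|R_{\tau_l}|=2\delta_{\tau_l}$. We first count the excursions with the weight $w$.

\begin{lem}\label{l:count}
Let $[S_1,S_2)$ be phase $i$, and let $\delta=2^{-i}$, $\lambda=\lambda_{k,i}$. Then
\[
\delta\,\E\sum_lw(Z_{\tau_l})\,\bI(S_1\leq\tau_l<S_2)\leq C\sqrt{\delta\rho}\,\Big(1+\frac\lambda\ell\Big).
\]
\end{lem}
\begin{proof}
Let $M=r/\sqrt{\delta\rho}$ and $f=\varphi_{\delta,M}-\varphi_{\delta,M}(\delta)$. Then $f(\pm\delta)=0$, $f(\pm2\delta)=\delta$, and $|f|\leq\delta$ on $[-2\delta,2\delta]$.

We sum the increments of $wf(R)$ over the parts of the phase that lie outside the excursions. On these parts $|R|\leq2\delta$. An excursion that begins in $(S_1,S_2)$ contributes the boundary term $\delta w(Z_{\tau_l})$. An excursion that ends there contributes $0$. The end points of the phase contribute $O(\delta)$. By It\^o's formula, the expectation in the lemma is at most
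\[
C\delta+C\,\E\int\bI(|R|\leq2\delta)\Big(\delta|\cL w|+|e|+|\nabla w||\alpha|+wf''(R)|\alpha|^2\Big)\,\di t .
\]

The first two terms give $C\delta(1+\lambda/\ell)$ by \eqref{e:R} and \eqref{e:w3}. For the third term, \eqref{e:opL}, \eqref{e:alpha}, \eqref{e:w2} and $J\geq r$ yield
\[
|\nabla w||\alpha|\,\di t\leq C\delta|\nabla w|\,\di t+\frac{C\delta}r\,wJ\,\di\Lambda\qquad\text{if }|R|\leq2\delta .
\]
By \eqref{e:w3} and \eqref{e:wJ}, this also gives $C\delta(1+\lambda/\ell)$.

On opposite sides the last term is at most $CM^{-1}wJ\,\di\Lambda$, which gives $CrM^{-1}(1+\lambda/\ell)$ by \eqref{e:wJ}. On the same side we use $w\leq1$ and Lemma \ref{l:LG} with $\mu=0$. Its condition (b) follows from \eqref{e:R}, and (a) holds because $|\Delta|\leq2|R|$ and $\delta<1/8$. This part gives $C(\delta+\delta M\lambda)$.

It remains to note that $\delta\leq\sqrt{\delta\rho}=r/M$ and $\delta M=\sqrt{\delta\rho}/\ell$.
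\end{proof}

Within the $l$-th excursion let
\[
\eta_l=\inf\{t\geq\tau_l\colon|R_t|\geq r/2\}\wedge\tau'_l,\qquad
\zeta_l=\inf\{t\geq\tau_l\colon|R_t|\geq r\}\wedge\tau'_l .
\]
Thus $[\eta_l,\zeta_l)$ is the part of the excursion on which its running maximum lies in $[r/2,r)$. Define
\[
\cN_r=\sum_l\min\Big\{1,\frac{\zeta_l-\eta_l}{\ell^2}\Big\}.
\]

\begin{lem}\label{l:N}
We have $\E\cN_r\leq C\big(\sqrt{\rho/r}+\bar\lambda_k\big)$.
\end{lem}
\begin{proof}
During an excursion $D\leq\delta_t\leq|R|$. So the last term in Lemma \ref{l:super} is at most $CG\,\di t$, where $G=\sqrt{\delta_t/r}\,(1+|\pi|)$. Also $|R|\geq2^{-2k}$, so the stochastic integrals that appear are martingales.

We apply Lemma \ref{l:super} with $\phi_1$ on $[\tau_l,\eta_l]$, on the event $\{\tau_l<T_k\}$. The process $\Pi$ is non-negative, starts below $2\delta_{\tau_l}w(Z_{\tau_l})/r$, and ends above $cw(Z_{\eta_l})$ if $\eta_l<\tau_l'$. Hence
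\begin{equation}\label{e:stage1}
\E\big[w(Z_{\eta_l})\,\bI(\eta_l<\tau_l')\big]\leq\frac Cr\,\E\big[\delta_{\tau_l}w(Z_{\tau_l})\,\bI(\tau_l<T_k)\big]+C\,\E\int_{\tau_l}^{\eta_l}G\,\di t .
\end{equation}

Next let $\zeta^*_l=\inf\{t\geq\eta_l\colon w(Z_t)\geq1/2\}\wedge\zeta_l$. We apply Lemma \ref{l:super} with $\phi_2$ on $[\eta_l,\zeta_l^*]$, on the event $\{\eta_l<\tau_l'\}$. Here $1\leq\phi_2\leq2$. Before $\zeta_l^*$ we have $1-w\geq1/2$, and $\Pi_{\zeta^*_l}\geq c$ if $\zeta_l^*<\zeta_l$. Hence
\begin{equation}\label{e:stage2}
\E\Big[\frac{\zeta^*_l-\eta_l}{\ell^2}+\bI(\zeta_l^*<\zeta_l)\Big]\leq C\,\E\big[w(Z_{\eta_l})\,\bI(\eta_l<\tau_l')\big]+C\,\E\int_{\eta_l}^{\zeta_l}G\,\di t .
\end{equation}

The random variable on the left of \eqref{e:stage2} dominates the $l$-th term of $\cN_r$. We combine \eqref{e:stage1} and \eqref{e:stage2} and sum over $l$. In each phase we use Lemma \ref{l:count} and \eqref{e:pi}. Recalling that $\ell=\rho/r$, we obtain
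\[
\E\cN_r\leq C\sum_{i=k}^{2k}\bigg(\frac{\sqrt{2^{-i}\rho}}r\Big(1+\frac{\lambda_{k,i}}\ell\Big)+\sqrt{\frac{2^{-i}}r}\Big(1+\frac{\lambda_{k,i}}{\sqrt\ell}\Big)\bigg)
\leq C\sum_{i=k}^{2k}2^{-(i-k)/2}\big(\sqrt\ell+\lambda_{k,i}\big).
\]
This is the assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:zero}]
Let $K\geq16$. A time $t<T_k$ with $|R_t|\geq K\rho$ belongs to an excursion. The running maximum of this excursion at time $t$ lies in $[r/2,r)$ for a dyadic $r\in(K\rho,\e^2]$. Then $t\in[\eta_l,\zeta_l)$ for this $r$, and $R_t^2/\rho^2\leq\ell^{-2}$. Since $u\mapsto\min\{1,u\}$ is subadditive,
\[
\min\Big\{1,\frac1{\rho^2}\int_0^{T_k}R_t^2\,\di t\Big\}\leq K^2T_k+\sum_{K\rho<r\leq\e^2}\cN_r .
\]
The sum has at most $k$ terms. By Lemma \ref{l:N}, the expectation of the right-hand side is at most
\[
K^2\,\E T_k+CK^{-1/2}+Ck\bar\lambda_k .
\]

We let $k\to\infty$ along a subsequence given by \eqref{e:liminf}, use \eqref{e:Tk}, and then let $K\to\infty$. Since $|Z-Z'|\leq2|R|+\rho$ on $[0,T_k]$, we find that along this subsequence
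\[
\frac1{\rho^2}\int_0^{T_k}|Z_t-Z'_t|^2\,\di t\to0\qquad\text{in probability.}
\]
The coefficients of $Y$ are Lipschitz. Hence the quadratic variation and the total variation of the drift of $(Y-Y')/\rho$ on $[0,T_k]$ both tend to zero in probability. It follows that $D_{T_k}/\rho\to0$ in probability. But $D_{T_k}=\rho$ on the event $\{T_k<T\}$, whose probability tends to $1$ by \eqref{e:Tk}. This contradiction finishes the proof.
\end{proof}

\end{document}
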